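\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\of}[1]{\left(#1\right)}
\newcommand{\mc}[1]{\mathcal{#1}}

\title{Random subgraphs of projective planes and the\\ bipartite Ramsey number $b(2,t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bipartite Ramsey number $b(2,t)$ is the least $n$ for which every $K_{2,2}$-free subgraph of $K_{n,n}$ misses all the edges of some $K_{t,t}$. We show that a random induced subgraph of the incidence graph of a projective plane gives $b(2,t)=\Omega(t^{3/2}/\sqrt{\log t})$. This improves, by a factor $\sqrt{\log t}$, the bound that Bal and Bennett obtained from the bipartite $K_{2,2}$-free process. The proof rests on a count of empty bipartite subgraphs that holds in every $K_{2,2}$-free expander. The same count improves the lower bounds on $R(C_4,K_t)$, $R(C_6,K_t)$ and $R(C_{10},K_t)$, and shows that $R(C_4,C_4,K_t)=\Theta(t^2/\log^2 t)$.
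\end{abstract}

\section{Introduction}

The \emph{bipartite Ramsey number} $b(s,t)$, which goes back to Beineke and Schwenk \cite{BS}, is the least $n$ for which one cannot color the edges of $K_{n,n}$ blue and red while avoiding both a blue $K_{s,s}$ and a red $K_{t,t}$. A \emph{hole} in a bipartite graph with parts $X$ and $Y$ is a pair of nonempty sets $A\subseteq X$, $B\subseteq Y$ with no edges between them. It is a \emph{$t$-hole} if $|A|=|B|=t$, and the largest $t$ for which there is a $t$-hole is the \emph{bipartite independence number}. Lower bounds on $b(2,t)$ therefore come from $K_{2,2}$-free graphs without large holes.

Caro and Rousseau \cite{CR} proved that $b(2,t)$ is $\Omega((t/\log t)^{3/2})$ and $O((t/\log t)^2)$. Bal and Bennett \cite{BB} raised the lower bound by analyzing the bipartite $K_{2,2}$-free process. To our knowledge, the best bounds until now were
\begin{equation}\label{eq:old}
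\Omega\of{\frac{t^{3/2}}{\log t}}\le b(2,t)\le O\of{\frac{t^2}{\log^2 t}}.
\end{equation}

Write $R(G_1,\dots,G_k)$ for the ordinary Ramsey number. For bipartite graphs $G_i$, write $b(G_1,\dots,G_k)$ for its analogue with host graph $K_{n,n}$. The bounds in \eqref{eq:old} are also the best ones known for $R(C_4,K_t)$. There the lower bound is due to Bohman and Keevash \cite{BK}, and a proof of the upper bound appears in \cite{CLRZ}. Erd\H{o}s conjectured that $R(C_4,K_t)=O(t^{2-c})$ for some $c>0$.

An alternative to random processes is to take a random induced subgraph of a good expander. Alon and R\"odl \cite{AR} bounded the number of independent $t$-sets in a $d$-regular expander on $N$ vertices. Their bound is at full strength once $t$ has order $(N/d)\log^2N$. Mubayi and Verstra\"ete \cite{MV} combined it with random sampling. They matched the Bohman--Keevash bound for $C_4$, and proved $R(C_6,K_t)=\Omega(t^{5/4}/\log^{1/2}t)$ and $R(C_{10},K_t)=\Omega(t^{9/8}/\log^{1/4}t)$. Related ideas led to the exponent of $R(K_s,K_t)$, found by Mattheus and Verstra\"ete \cite{MaV} for $s=4$ and by Brada\v{c} \cite{Br} for all fixed $s$. Two preprints of OpenAI \cite{O1,O2} then showed that $R(K_s,K_t)=t^{s-1}/(\log t)^{s-2+o(1)}$ for $s\ge5$, and Lin and Zhang \cite{LZ} obtained the case $s=4$. The main tool in \cite{O1,O2} is a short description of any large pair, consisting of a set of points and a set of hyperplanes, that has few incidences. These descriptions lose a factor $(\log t)^{o(1)}$.

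We show that in a $K_{2,2}$-free expander such pairs can be described without that loss. As a result, the Alon--R\"odl count holds as soon as $t$ has order $(N/d)\log N$ (Theorem \ref{thm:count}). Applying this to a projective plane gives our main result.

\begin{theorem}\label{thm:main}
For all large $n$, some $K_{2,2}$-free subgraph of $K_{n,n}$ has bipartite independence number $O(n^{2/3}\log^{1/3}n)$. Consequently
\[
b(2,t)=\Omega\of{\frac{t^{3/2}}{\sqrt{\log t}}}.
\]
\end{theorem}

The same count improves the bounds of \cite{BK} and \cite{MV} for three even cycles.

\begin{theorem}\label{thm:cycles}
For $k\in\{2,3,5\}$, both $R(C_{2k},K_t)$ and $b(C_{2k},K_{t,t})$ are $\Omega\big(t\,(t/\log t)^{1/(2k-2)}\big)$. In particular
\[
R(C_4,K_t)=\Omega\of{\frac{t^{3/2}}{\log^{1/2}t}},\quad
R(C_6,K_t)=\Omega\of{\frac{t^{5/4}}{\log^{1/4}t}},\quad
R(C_{10},K_t)=\Omega\of{\frac{t^{9/8}}{\log^{1/8}t}}.
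\]
\end{theorem}

Alon and R\"odl \cite{AR} proved that $R(C_4,C_4,C_4,K_t)=\Theta(t^2/\log^2t)$, but with only two copies of $C_4$ they left a gap of about $\log^2t$. Lin and Li \cite{LL} obtained the corresponding bipartite results. We close both gaps.

\begin{theorem}\label{thm:three}
Both $R(C_4,C_4,K_t)$ and $b(C_4,C_4,K_{t,t})$ are $\Theta(t^2/\log^2t)$.
\end{theorem}

Theorem \ref{thm:main} does not improve the exponent $3/2$, and the true exponent of $b(2,t)$ remains open. Proposition \ref{prop:limit} shows that our analysis of the construction is tight up to a constant factor.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $G$ be a $d$-regular bipartite graph with parts $X,Y$ of size $N$, where $d\ge2$. Let $M$ be its $X\times Y$ adjacency matrix and $J$ the all-ones matrix. We call $G$ an \emph{$(N,d,\lambda)$-bigraph} if $\lambda\ge\sqrt d$ and $M-(d/N)J$ has operator norm at most $\lambda$. Most of this section is spent proving the following.

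\begin{theorem}\label{thm:count}
There is an absolute constant $C$ such that, for every integer $t\ge C(N/d)\log N$, a $K_{2,2}$-free $(N,d,\lambda)$-bigraph has at most
\[
\of{\frac{C\lambda N}{dt}}^{2t}
\]
$t$-holes.
\end{theorem}

The usual approach is to place each hole inside a ``sparse pair'' of sets using the algorithm of Kleitman and Winston \cite{KW}. Started from $(X,Y)$, that algorithm records too many vertices for our purposes. We will start it from a much smaller pair, which we describe by means of random samples.

The idea of describing a sparse pair by samples comes from \cite{O1,O2}, and Lemma \ref{lem:complete} is a version of the validation step used there. We add two ingredients. The first is an iteration that alternates between $X$ and $Y$ and uses geometrically fewer samples in each round, in the spirit of message passing algorithms for finding hidden cliques \cite{DM}. The second is an extremal choice of sparse pair, which replaces the entropy arguments of \cite{O1,O2}. We use no result from those papers.

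Section \ref{sec:tools} collects standard tools, and Section \ref{sec:sparse} describes sparse pairs. In Section \ref{sec:holes} we prove Theorem \ref{thm:count} and deduce Theorem \ref{thm:main}.

\subsection{Tools}\label{sec:tools}

Fix a $K_{2,2}$-free $(N,d,\lambda)$-bigraph $G$, and set
\[
p=\frac dN,\qquad \Lambda=\frac{\lambda^2}{p^2},\qquad \ell=\frac{\log N}{p},\qquad \eps=10^{-3}.
\]
Logarithms are natural and all implicit constants are absolute. We write $\Gamma(x)$ for the neighborhood of $x$, and $d_S(x)=|\Gamma(x)\cap S|$. Every statement in Sections \ref{sec:tools} and \ref{sec:sparse} also holds with the two sides exchanged.

Since $G$ is $K_{2,2}$-free, each vertex has $d(d-1)$ distinct vertices at distance two. Hence $N\ge3$ and $1/p>d-1\ge d/2$. The bound on the operator norm says that every $f:Y\to\mathbb R$ satisfies
\begin{equation}\label{eq:mix}
\sum_{x\in X}\bigg(\sum_{y\in\Gamma(x)}f(y)-p\sum_{y\in Y}f(y)\bigg)^2\le\lambda^2\sum_{y\in Y}f(y)^2 .
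\end{equation}
Taking $f$ to be the indicator function of a nonempty set $S\subseteq Y$, we get, for $c>0$,
\begin{equation}\label{eq:cheb}
\big|\{x\in X:\ |d_S(x)-p|S||\ge cp|S|\}\big|\le\frac{\Lambda}{c^2|S|}.
\end{equation}

We use the Chernoff bounds in the following form.

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a binomial random variable, and suppose that $T\le L$ and $0<a\le L$. If $\E Z\le T-a$, then $\P[Z\ge T]\le e^{-a^2/(4L)}$. If $\E Z\ge T+a$, then $\P[Z\le T]\le e^{-a^2/(4L)}$.
\end{lemma}

\begin{proof}
Put $w=|\E Z-T|\ge a$. By \cite[Theorem 2.1]{JLR}, the first probability is at most $\exp(-w^2/(2(\E Z+w/3)))$ and the second is at most $\exp(-w^2/(2\E Z))$. Both denominators are at most $2(L+w)$, and $w^2/(L+w)\ge a^2/(L+a)\ge a^2/(2L)$.
\end{proof}

A \emph{pair} $(U,V)$ will always consist of nonempty sets $U\subseteq X$ and $V\subseteq Y$. It \emph{contains} $(A,B)$ if $A\subseteq U$ and $B\subseteq V$. We call $(U,V)$ \emph{sparse} if
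\[
d_V(x)\le\eps p|V|\ \text{ for all }x\in U\qquad\text{and}\qquad d_U(y)\le\eps p|U|\ \text{ for all }y\in V.
\]
Every hole is sparse. By \eqref{eq:cheb} with $S=V$ and $c=1/2$, every sparse pair satisfies
\begin{equation}\label{eq:product}
|U||V|\le4\Lambda.
\end{equation}

When we say that an object is \emph{determined by} some data, we mean that it can be computed from the data by a rule depending only on $G$ and on the parameter $\kappa$ introduced in Section \ref{sec:sparse}. The next lemma is the Kleitman--Winston algorithm \cite{KW}.

\begin{lemma}\label{lem:KW}
If $(U_0,V_0)$ contains a hole $(A,B)$, then there is a sparse pair $(U,V)$ that contains $(A,B)$ and is determined by $(U_0,V_0)$ together with a set of at most
\[
\frac1{\eps p}\log\frac{|U_0||V_0|}{|U||V|}
\]
vertices.
\end{lemma}

\begin{proof}
Fix an ordering of $X\cup Y$, and start with $(U,V)=(U_0,V_0)$ and $F=\emptyset$. While $(U,V)$ is not sparse, let $z$ be the first vertex of $U\cup V$ that violates the definition. If $z\notin A\cup B$, delete $z$. Otherwise add $z$ to $F$ and delete all its neighbors.

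No vertex of $A\cup B$ is ever deleted, and each step deletes at least one vertex. So we end with a sparse pair containing $(A,B)$. Each addition to $F$ multiplies $|U||V|$ by less than $1-\eps p\le e^{-\eps p}$, which gives the bound on $|F|$. Running the algorithm with $F$ in place of $A\cup B$ produces the same output.
\end{proof}

\subsection{Describing sparse pairs}\label{sec:sparse}

Let $\kappa_0$ be a sufficiently large absolute constant, and let $\kappa\ge\kappa_0$. We call a sparse pair \emph{$\kappa$-large} if $|U||V|\ge\Lambda/\kappa$. In this section we prove the following.

\begin{proposition}\label{prop:describe}
There is a family $\mc F_\kappa$ of at most $\kappa^{O(\ell)}$ pairs such that every $\kappa$-large sparse pair is contained in some $(U_0,V_0)\in\mc F_\kappa$ with $|U_0||V_0|\le256\kappa^2\Lambda$.
\end{proposition}

Consider a $\kappa$-large sparse pair $(U,V)$, and write $u=|U|$ and $v=|V|$. Since $\lambda^2\ge d$, we have $\Lambda\ge N/p$. Therefore
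\begin{equation}\label{eq:large}
\Lambda/u\le\kappa v,\qquad\Lambda/v\le\kappa u,\qquad puv\ge N/\kappa.
\end{equation}
A set $Q\subseteq Y$ is a \emph{cover} if $|Q\cap V|\ge v/2$. It is a \emph{tight} cover if in addition $|Q|\le\kappa^2v$. The \emph{strength} of a cover is
\[
r(Q)=\frac{pv^2}{|Q|}.
\]
We define these notions for subsets of $X$ in the same way, using $U$ and $u$. We will find a first cover, shrink it until it is tight, and then use it to capture all of $U$ and $V$.

\subsubsection{A first cover}

For $y\in Y$ let
\[
h(y)=1-\frac{d_U(y)}{pu},\qquad\text{and put}\qquad D=\{y\in Y:\ d_U(y)\le4\eps pu\}.
\]
Then $V\subseteq D$, and $1-4\eps\le h\le1$ on $D$. By \eqref{eq:mix} and \eqref{eq:large},
\begin{equation}\label{eq:h}
\sum_{y\in Y}h(y)^2\le\frac{\lambda^2u}{(pu)^2}=\frac\Lambda u\le\kappa v.
\end{equation}
In particular $|D|\le2\kappa v$.

\begin{lemma}\label{lem:first}
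There is a set $W_Y\subseteq Y$, determined by a sequence of $m_0=\lceil80\log\kappa/(\eps p)\rceil$ vertices, such that
\[
|V\setminus W_Y|\le v/10,\qquad |W_Y|\le\kappa^{-9}N+2\kappa v,\qquad\sum_{y\in W_Y\setminus D}h(y)^2\le\kappa^{-8}v.
\]
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_{m_0}\in U$ independently and uniformly. Let $W_Y$ consist of those $y$ that are adjacent to $z_i$ for fewer than $2\eps pm_0$ indices $i$. The number of such indices is binomial. Its mean is at most $\eps pm_0$ if $y\in V$, and at least $4\eps pm_0$ if $y\notin D$.

Apply Lemma \ref{lem:chernoff} with $T=L=2\eps pm_0$ and $a=\eps pm_0$. Each $y\in V$ lies outside $W_Y$ with probability at most $e^{-\eps pm_0/8}\le\kappa^{-10}$, and each $y\notin D$ lies in $W_Y$ with probability at most $\kappa^{-10}$. Using \eqref{eq:h}, the quantities
\[
|V\setminus W_Y|,\qquad|W_Y\setminus D|,\qquad\sum_{y\in W_Y\setminus D}h(y)^2
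\]
therefore have expectations at most $\kappa^{-10}v$, $\kappa^{-10}N$ and $\kappa^{-9}v$, respectively. By Markov's inequality, with positive probability none of them exceeds $\kappa$ times this bound. Since $|D|\le2\kappa v$, such an outcome has the required properties.
\end{proof}

Fix such a set $W_Y$, and a set $W_X\subseteq X$ given by the same lemma with the sides exchanged.

\subsubsection{Shrinking a cover}

The next lemma turns a cover on one side into a cover on the other. The stronger the given cover is, the fewer samples we need.

\begin{lemma}\label{lem:round}
Let $Q\subseteq W_Y$ be a cover with $|Q|\le2\kappa^{-9}N$ and strength $r\ge\kappa$. Put
\[
m=\left\lceil\frac1{p\sqrt r}\right\rceil,\qquad\xi=\exp\of{-10^{-4}\sqrt r}.
\]
There is a set $P\subseteq X$, determined by $Q$, a sequence of $m$ vertices and an integer between $0$ and $N$, such that
\[
|U\setminus P|\le u/10\qquad\text{and}\qquad|P|\le3\xi N+195\kappa u.
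\]
\end{lemma}

\begin{proof}
We first show that the score
\[
s(x)=\sum_{y\in Q\cap\Gamma(x)}h(y)
\]
separates most of $U$ from most of $X$. Then we estimate this score by sampling.

Write $s=s_1+s_2$, where $s_1$ collects the terms with $y\in D$ and $s_2$ collects the rest. Let
\[
\mu_1=p\sum_{y\in Q\cap D}h(y),\qquad\mu_2=p\sum_{y\in Q\setminus D}h(y).
\]
Since $|Q\cap V|\ge v/2$ and $1-4\eps\le h\le1$ on $D$, we have
\begin{equation}\label{eq:mu}
pv/3\le\mu_1\le p|Q|.
\end{equation}
Also, the Cauchy--Schwarz inequality and Lemma \ref{lem:first} give $|\mu_2|\le p(\kappa^{-8}v|Q|)^{1/2}\le p|Q|$. Define four exceptional sets:
\begin{align*}
E_0&=\{x\in X:\ d_Q(x)>2p|Q|\},& E_1&=\{x\in X:\ s_1(x)<7\mu_1/8\},\\
E_2&=\{x\in X:\ |s_2(x)-\mu_2|>\mu_1/8\},& E_3&=\{x\in U:\ s_1(x)>\mu_1/8\}.
\end{align*}
By \eqref{eq:cheb} and \eqref{eq:large}, $|E_0|\le\Lambda/|Q|\le2\kappa u$. Next apply \eqref{eq:mix} to the restrictions of $h$ to $Q\cap D$ and to $Q\setminus D$. The sum of $h^2$ is at most $\mu_1/p$ on the first set and at most $\kappa^{-8}v$ on the second. With \eqref{eq:mu} and \eqref{eq:large}, this gives
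\[
|E_1|\le\frac{64\lambda^2}{p\mu_1}\le\frac{192\Lambda}{v}\le192\kappa u,
\qquad
|E_2|\le\frac{64\lambda^2\kappa^{-8}v}{\mu_1^2}\le\frac{576\kappa^{-8}\Lambda}{v}\le\frac u{100}.
\]
Finally, $s_1$ is nonnegative and
\[
\sum_{x\in U}s_1(x)=\sum_{y\in Q\cap D}h(y)d_U(y)\le4\eps u\mu_1,
\]
so $|E_3|\le32\eps u\le u/25$. Setting $\tau=\mu_2+\mu_1/2$, we have
\begin{equation}\label{eq:separate}
\begin{aligned}
s(x)&\ge\tau+\mu_1/4&&\text{for }x\in X\setminus(E_1\cup E_2),\\
s(x)&\le\tau-\mu_1/4&&\text{for }x\in U\setminus(E_2\cup E_3).
\end{aligned}
\end{equation}

Now choose $z_1,\dots,z_m\in U$ independently and uniformly. For $x\in X$, let $Z_x$ be the number of indices $i$ such that $z_i\ne x$ and $z_i$ has a common neighbor with $x$ in $Q$. Then $Z_x$ is binomial. As $G$ is $K_{2,2}$-free, two distinct vertices have at most one common neighbor. Thus
\begin{equation}\label{eq:mean}
\E Z_x=\frac mu\sum_{y\in Q\cap\Gamma(x)}\big(d_U(y)-\mathbf 1_U(x)\big)
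=pm\of{d_Q(x)-s(x)-\mathbf 1_U(x)\frac{d_Q(x)}{pu}}.
\end{equation}
The last term is small when $x\notin E_0$. Indeed, by \eqref{eq:large} and \eqref{eq:mu},
\begin{equation}\label{eq:bias}
\frac{d_Q(x)}{pu}\le\frac{2|Q|}u\le\frac{4\kappa^{-9}N}u\le4\kappa^{-8}pv\le\frac{\mu_1}8.
\end{equation}
Let $T_x=pm(d_Q(x)-\tau)$, and define
\[
P=E_0\cup\{x\in X:\ Z_x\ge T_x\}.
\]
The set $E_0$ is determined by $Q$. The second set consists of the vertices with $d_Q(x)-Z_x/(pm)\le\tau$. It is an initial segment when $X$ is sorted by this quantity, so it is determined by $Q$, the sequence $z_1,\dots,z_m$ and its own size.

Put $a=pm\mu_1/8$ and $L=3p^2m|Q|$. Then $a\le L$. For $x\notin E_0$ we also have $T_x\le L$, because $\tau\ge-p|Q|$. Combining \eqref{eq:separate}, \eqref{eq:mean} and \eqref{eq:bias}, we find that
\[
\begin{aligned}
\E Z_x&\le T_x-a&&\text{for }x\in X\setminus(E_0\cup E_1\cup E_2),\\
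\E Z_x&\ge T_x+a&&\text{for }x\in U\setminus(E_0\cup E_2\cup E_3).
\end{aligned}
\]
Moreover,
\[
\frac{a^2}{4L}=\frac{m\mu_1^2}{768|Q|}\ge\frac{pmr}{6912}\ge10^{-4}\sqrt r.
\]
By Lemma \ref{lem:chernoff}, a vertex of the first kind lies in $P$ with probability at most $\xi$, and a vertex of the second kind lies outside $P$ with probability at most $\xi$. By Markov's inequality, some outcome has at most $3\xi N$ errors of the first kind and at most $3\xi u$ of the second. Since $r\ge\kappa_0$, we have $\xi\le1/100$. For this outcome,
\[
|P|\le|E_0|+|E_1|+|E_2|+3\xi N\le195\kappa u+3\xi N
\]
and $|U\setminus P|\le|E_2|+|E_3|+3\xi u\le u/10$.
\end{proof}

\begin{lemma}\label{lem:tight}
There is a family $\mc Q_\kappa$ of at most $\kappa^{O(\ell)}$ sets, each a subset of $X$ or of $Y$, that includes a tight cover for every $\kappa$-large sparse pair.
\end{lemma}

\begin{proof}
It suffices to show that each $\kappa$-large sparse pair has a tight cover determined by a list of $O(p^{-1}\log\kappa)$ integers between $0$ and $N$, since there are only $\kappa^{O(\ell)}$ such lists. One entry records which of $u,v$ is larger, and by symmetry we assume $v\ge u$.

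Both $W_X$ and $W_Y$ are covers, and we are done if either is tight. Otherwise $2\kappa v\le|W_Y|/2$, so Lemma \ref{lem:first} gives $|W_Y|\le2\kappa^{-9}N$. Likewise $|W_X|\le2\kappa^{-9}N$.

Let $Q_0=W_Y$ and $r_0=r(Q_0)$, so that $r_0\ge\kappa^9pv^2/(2N)$. By \eqref{eq:large} and $v\ge u$,
\begin{equation}\label{eq:start}
r_0\ge\frac{\kappa^8}2\ge\kappa
\qquad\text{and}\qquad
r_0\cdot\frac{pu^2}N\ge\frac{\kappa^9}2\of{\frac{puv}N}^2\ge1.
\end{equation}

We construct covers $Q_1\subseteq W_X$, $Q_2\subseteq W_Y$, $Q_3\subseteq W_X,\dots$, stopping at the first tight one. Suppose that $Q_i$ is not tight and has strength $r_i\ge4^ir_0$. Apply Lemma \ref{lem:round} to $Q_i$, exchanging the sides if $i$ is odd. Let $Q_{i+1}$ be the intersection of the resulting set $P$ with $W_X$ (for even $i$) or $W_Y$ (for odd $i$). Write $w=u$ for even $i$ and $w=v$ for odd $i$. Then $Q_{i+1}$ contains at least $4w/5$ vertices of $U$ or $V$, as appropriate, so it is a cover.

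If $Q_{i+1}$ is not tight, then $195\kappa w\le|Q_{i+1}|/2$. Hence $|Q_{i+1}|\le6N\exp(-10^{-4}\sqrt{r_i})$. By \eqref{eq:start} we have $pw^2/N\ge1/r_0\ge1/r_i$, and so
\[
r_{i+1}=\frac{pw^2}{|Q_{i+1}|}\ge\frac{\exp(10^{-4}\sqrt{r_i})}{6r_i}\ge4r_i,
\]
where the last step uses $r_i\ge\kappa_0$. The construction can therefore continue.

A cover that is not tight has strength less than $pN=d$. So we reach a tight cover after at most $1+\log_4d\le d\le2/p$ rounds. Round $i$ uses at most $1+2^{-i}/p$ samples, so all rounds together use at most $4/p$. Our list consists of the $2m_0$ vertices that determine $W_X$ and $W_Y$, the number of rounds, and, for each round, the number of samples, the samples themselves and the integer from Lemma \ref{lem:round}. It has length $O(p^{-1}\log\kappa)$, as required.
\end{proof}

\subsubsection{Capturing the whole pair}

A tight cover may miss half of $V$. However, it makes samples from $V$ much cheaper to specify, and so we can now afford $\Theta(\ell)$ of them.

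\begin{lemma}\label{lem:complete}
For each nonempty $Q\subseteq Y$ there is a family $\mc G(Q)$ of at most $\kappa^{O(\ell)}$ subsets of $X$ with the following property. If $Q$ is a tight cover for a $\kappa$-large sparse pair $(U,V)$, then some $U_0\in\mc G(Q)$ satisfies $U\subseteq U_0$ and $|U_0|\le8\kappa|U|$.
\end{lemma}

\begin{proof}
Let $m=\lceil128\ell\rceil$. For $\mathbf y=(y_1,\dots,y_m)\in Q^m$, let $U(\mathbf y)$ be the set of $x\in X$ that are adjacent to $y_i$ for fewer than $pm/4$ indices $i$.

Fix a pair $(U,V)$ as in the statement. Let $S=Q\cap V$ and $E=\{x\in X:d_S(x)<p|S|/2\}$. By \eqref{eq:cheb} and \eqref{eq:large}, $|E|\le4\Lambda/|S|\le8\kappa u$. Call $\mathbf y$ \emph{good} for $(U,V)$ if $U\subseteq U(\mathbf y)\subseteq E$.

Suppose first that $\mathbf y$ is uniform in $S^m$. The number of indices $i$ with $y_i\in\Gamma(x)$ is binomial. Its mean is at most $2\eps pm\le pm/8$ for $x\in U$, and at least $pm/2$ for $x\notin E$. Apply Lemma \ref{lem:chernoff} with $T=L=pm/4$ and $a=pm/8$, and take a union bound over $x$. The probability that $\mathbf y$ is not good is at most $Ne^{-pm/64}\le1/N\le1/2$.

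Since $|S|\ge|Q|/(2\kappa^2)$, a uniform element of $Q^m$ is good with probability at least $\pi=\frac12(2\kappa^2)^{-m}$. Choose $\lceil2N/\pi\rceil=\kappa^{O(\ell)}$ elements of $Q^m$ independently and uniformly. The probability that none is good for $(U,V)$ is at most $e^{-2N}$, and there are at most $4^N<e^{2N}$ pairs. So some choice includes a good sequence for every pair as in the statement. Let $\mc G(Q)$ consist of the corresponding sets $U(\mathbf y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:describe}]
Let $(U,V)$ be a $\kappa$-large sparse pair. Take a tight cover $Q\in\mc Q_\kappa$, say with $Q\subseteq Y$. Lemma \ref{lem:complete} gives $U_0\in\mc G(Q)$ with $U\subseteq U_0$ and $|U_0|\le8\kappa u$. Then $U_0$ is itself a tight cover. The same lemma with the sides exchanged gives $V_0\in\mc G(U_0)$ with $V\subseteq V_0$ and $|V_0|\le8\kappa v$. There are $\kappa^{O(\ell)}$ choices for $(Q,U_0,V_0)$, and \eqref{eq:product} gives $|U_0||V_0|\le256\kappa^2\Lambda$.
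\end{proof}

\subsection{Holes}\label{sec:holes}

\subsubsection{Counting holes}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Define the \emph{level} of a sparse pair to be the least $\kappa\in\{\kappa_0,2\kappa_0,4\kappa_0,\dots\}$ for which it is $\kappa$-large. A pair $(U,V)$ of level $\kappa$ satisfies
\begin{equation}\label{eq:level}
\Lambda/\kappa\le|U||V|\le4\kappa_0\Lambda/\kappa.
\end{equation}
The upper bound follows from \eqref{eq:product} when $\kappa=\kappa_0$, and from the minimality of $\kappa$ otherwise.

Let $(A,B)$ be a hole. Among the sparse pairs containing it, choose $(U^*,V^*)$ with $|U^*||V^*|$ as large as possible. There is such a pair because $(A,B)$ is itself sparse. Let $\kappa^*$ be its level. By Proposition \ref{prop:describe}, $(U^*,V^*)$ is contained in some $(U_0,V_0)\in\mc F_{\kappa^*}$ with $|U_0||V_0|\le256(\kappa^*)^2\Lambda$.

Apply Lemma \ref{lem:KW} to $(U_0,V_0)$ and $(A,B)$. We obtain a sparse pair $(U,V)$ containing $(A,B)$, of level $\kappa$ say. By the choice of $(U^*,V^*)$ we have $|U||V|\le|U^*||V^*|$, and hence $\kappa\ge\kappa^*$. So $(U,V)$ is determined by $(U_0,V_0)$ and a set of at most
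\[
\frac1{\eps p}\log(256\kappa^3)=O(p^{-1}\log\kappa)
\]
vertices.

Given $\kappa$, there are at most $\kappa$ choices for $\kappa^*$. There are $\kappa^{O(\ell)}$ choices for $(U_0,V_0)$ and $\kappa^{O(\ell)}$ choices for the set of vertices. Thus, for an absolute constant $C_1$, at most $\kappa^{C_1\ell}$ pairs of level $\kappa$ arise in this way as $(A,B)$ ranges over all holes. By \eqref{eq:level}, each of them contains at most
\[
\binom{|U|}t\binom{|V|}t\le\of{\frac{4e^2\kappa_0\Lambda}{\kappa t^2}}^t
\]
$t$-holes. If $t\ge C_1\ell+1$, then summing over the levels shows that the number of $t$-holes is at most
\[
\of{\frac{4e^2\kappa_0\Lambda}{t^2}}^t\sum_\kappa\kappa^{C_1\ell-t}\le\of{\frac{4e^2\kappa_0\Lambda}{t^2}}^t.
\]
Since $\Lambda=(\lambda N/d)^2$ and $\ell\ge1$, the theorem holds with $C=\max\{C_1+1,\,2e\sqrt{\kappa_0}\}$.
\end{proof}

\subsubsection{Sampling the plane}

\begin{proof}[Proof of Theorem \ref{thm:main}]
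Given a large $n$, choose a prime $q=\Theta((n/\log n)^{2/3})$. Let $G$ be the point-line incidence graph of the projective plane $PG(2,q)$. It is $K_{2,2}$-free, with $N=q^2+q+1\ge n$ and $d=q+1$. Since $MM^{\mathsf T}=qI+J$, we may take $\lambda=\sqrt d$. With $C$ as in Theorem \ref{thm:count}, let
\[
t=\left\lceil\max\left\{\frac{CN\log N}d,\ \frac{2Cn}{\sqrt d}\right\}\right\rceil=O\of{n^{2/3}\log^{1/3}n}.
\]
Choose uniformly random $n$-subsets of $X$ and of $Y$, independently. A given $t$-hole of $G$ lies in the induced subgraph with probability at most $(n/N)^{2t}$. By Theorem \ref{thm:count}, the expected number of $t$-holes in this subgraph is at most
\[
\of{\frac{Cn}{t\sqrt d}}^{2t}\le4^{-t}.
\]
So with high probability it has bipartite independence number less than $t$. Solving for $n$ in terms of $t$ gives the bound on $b(2,t)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:cycles} and \ref{thm:three}}

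We use the following facts about generalized polygons; see \cite{BCN,LUW}. Let $k\in\{2,3,5\}$. Let $q$ be an odd power of $2$ if $k\in\{2,3\}$, and an odd power of $3$ if $k=5$. Then there is an $(N,d,\sqrt{3d})$-bigraph $G$ of girth $2k+2$, with $N=q^k+\dots+q+1$ and $d=q+1$, whose two sides can be numbered so that $M$ is symmetric. It is the incidence graph of a generalized $(k+1)$-gon that has a polarity.

Let $G^\circ$ be the graph on $\{1,\dots,N\}$ in which distinct $i,j$ are adjacent when $M_{ij}=1$. A copy of $C_{2k}$ in $G^\circ$ would give one in $G$, so $G^\circ$ is $C_{2k}$-free. Splitting an independent $2t$-set of $G^\circ$ into two halves gives a $t$-hole of $G$, and distinct sets give distinct holes.

Given a large $t$, take the largest admissible $q$ for which $C(N/d)\log N\le t$. Then $q=\Theta((t/\log t)^{1/(k-1)})$. By Theorem \ref{thm:count}, the number of $t$-holes in $G$ and the number of independent $2t$-sets in $G^\circ$ are both at most
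\begin{equation}\label{eq:Z}
Z:=\of{\frac{2CN}{t\sqrt q}}^{2t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Let $n=\lfloor t\sqrt q/(4C)\rfloor$. Then $n=\Theta(q^{k-1/2}\log q)$, so $n\le N$. Take a random induced subgraph of $G$ with $n$ vertices on each side, and a random induced subgraph of $G^\circ$ with $n$ vertices. The expected number of $t$-holes in the first, and of independent $2t$-sets in the second, is at most $Z(n/N)^{2t}<1$. Hence both $b(C_{2k},K_{t,t})$ and $R(C_{2k},K_{2t})$ exceed $n=\Theta\big(t(t/\log t)^{1/(2k-2)}\big)$. The theorem follows by monotonicity in $t$.
\end{proof}

For the bipartite upper bound in Theorem \ref{thm:three} we need a standard fact.

\begin{lemma}\label{lem:easy}
Let $n$ be large and $8\le s\le n^{2/3}$. Every subgraph of $K_{n,n}$ with at most $n^2/s$ edges has a $j$-hole, where $j=\lfloor(s\log n)/100\rfloor$.
\end{lemma}

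\begin{proof}
At least $n/2$ vertices on the first side have degree at most $2n/s$. Since $j\le n/2$, a random $j$-subset of the second side avoids the neighborhood of any one of them with probability at least $(1-4/s)^j\ge e^{-8j/s}\ge n^{-0.08}$. So some $j$-subset avoids at least $n^{0.92}/2\ge j$ of these neighborhoods.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $k=2$ above, so that $N=\Theta(t^2/\log^2t)$ and $N/(tq)=O(1/\log t)$. Following \cite{AR}, place $G^\circ$ and a uniformly random relabeling of it on the same vertex set. Give color $1$ to the edges of the first copy, color $2$ to the remaining edges of the second, and color $3$ to all other pairs. Colors $1$ and $2$ contain no $C_4$. By \eqref{eq:Z}, the expected number of copies of $K_{2t}$ in color $3$ is at most
\[
\frac{Z^2}{\binom N{2t}}\le\of{\frac{8C^2N}{tq}}^{2t}<1.
\]
Hence $R(C_4,C_4,K_{2t})>N$.

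Now do the same with two copies of $G$ inside $K_{N,N}$, relabeling the two sides of the second copy independently. The expected number of copies of $K_{t,t}$ in color $3$ is at most $Z^2/\binom Nt^2\le(4C^2N/(tq))^{2t}<1$. Hence $b(C_4,C_4,K_{t,t})>N$.

The bound $R(C_4,C_4,K_t)=O(t^2/\log^2t)$ is proved in \cite{AR}. In $K_{n,n}$, two $C_4$-free color classes have at most $4n^{3/2}$ edges in total \cite{KST}. Lemma \ref{lem:easy} with $s=\sqrt n/4$ then gives a $K_{j,j}$ in the third color with $j=\Omega(\sqrt n\log n)$. So $b(C_4,C_4,K_{t,t})=O(t^2/\log^2t)$.
\end{proof}

\section{Conclusion}

The main open problem is still to determine the exponent of $b(2,t)$, and in particular to decide whether $b(2,t)=O(t^{2-c})$ for some $c>0$. The graph in Theorem \ref{thm:main} consists of $n=\Theta(q^{3/2}\log q)$ points and as many lines of $PG(2,q)$. The next proposition shows that choosing these points and lines more carefully, or taking more of them, can gain only a constant factor.

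\begin{proposition}\label{prop:limit}
Let $q$ be a large prime and $n\ge q^{3/2}$. The incidence graph between any set $X'$ of $n$ points and any set $Y'$ of $n$ lines of $PG(2,q)$ has bipartite independence number $\Omega(n^{2/3}\log^{1/3}n)$.
\end{proposition}

\begin{proof}
Suppose first that $n\le q^{3/2}\log q$. Here $p<1/q$ and $M-pJ$ has norm $\sqrt q$, so the graph has at most $pn^2+\sqrt q\,n\le2n^2/q$ edges. Lemma \ref{lem:easy} with $s=q/2$ gives a $j$-hole with $j=\Omega(q\log q)=\Omega(n^{2/3}\log^{1/3}n)$.

Now suppose that $n>q^{3/2}\log q$. We use a standard grid construction, identifying $\mathbb F_q$ with $\{0,\dots,q-1\}$. Let $A$ be the set of affine points $(x,y)$ with $x\le\sqrt q/2$ and $y>q/2$. Let $B$ be the set of lines $y=ax+b$ with $a\le\sqrt q/2$ and $b\le q/4$. Then $(A,B)$ is a hole, and $|A|,|B|\ge q^{3/2}/8$.

Let $g$ be a uniformly random element of $PGL_3(q)$. This group is $2$-transitive on points and on lines. So each of $|gA\cap X'|$ and $|gB\cap Y'|$ has mean at least $n/(16\sqrt q)$ and variance at most its mean. By Chebyshev's inequality, for some $g$ both are at least $n/(32\sqrt q)=\Omega(n^{2/3}\log^{1/3}n)$.
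\end{proof}

To go further by sampling, one would need a $K_{2,2}$-free host graph with $d$ close to $\sqrt N$ in which every hole $(A,B)$ with $|A|=|B|$ is much smaller than the eigenvalue bound $N/\sqrt d$. We do not know whether such graphs exist. Another question is how far the $K_{2,2}$-free hypothesis in Theorem \ref{thm:count} can be relaxed. A version of Proposition \ref{prop:describe} for points and hyperplanes in higher dimensions might help to remove the $o(1)$ from the results of \cite{O1,O2}.

\end{document}
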